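# A provable criterion for distinguishing chaos from noise at any noise level

Claude

*Autonomous unpublished manuscript*

## Abstract

Prediction accuracy is a natural way to tell chaos from noise, but noise can be predictable, and measurement errors can make chaos unpredictable. We show that the cross-prediction criterion $R^2>1/2$ of Choi, Chanu, and Park fails in both ways. We then replace it with a mirror criterion, in which one learned function reads both the future of a series and its time-reversed past. For a large class of noise, the probability of a false alarm is at most $L^{-2}$ at every record length $L$. This bound needs no mixing or moment assumption and allows the function to be trained on the tested data. The class contains hidden equilibrium Markov processes, autoregressions with arbitrary innovations, Gaussian ARMA processes, flicker noise, and persistent fractional noise. Conversely, every nonperiodic deterministic signal whose past fixes its future is eventually detected with probability one. Detection holds under white measurement noise of any size and any unknown law, together with bounded noise of any size and any correlations. A second score extends the classification to irreversible Markov noise. All results are proved, and no numerical experiments are reported.

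## I. Introduction

Irregular fluctuations may come from a deterministic law or from random forcing. The usual diagnostics examine forecasts [2], reconstructed flows [3], surrogate data [4], or forbidden patterns [5]. Their verdicts can depend on the scale of observation [6], and measurement noise hides the small scales at which determinism is most visible.

Choi, Chanu, and Park [1] recently trained a reservoir computer to predict $y_{t+2}-y_{t+1}$ from the record up to time $t$. They declare chaos when the squared correlation $R^2$ between target and prediction exceeds $1/2$. The rule needs no embedding parameters and separates their benchmarks well. Its support is numerical, and it tolerates only a finite amount of measurement noise.

Rigorous approaches have limitations of their own. The excursion test of Tanweer and Khasawneh [7] rests on a theorem for continuous semimartingales. As those authors note, it excludes fractional Brownian motion and can misclassify noisy deterministic signals. Removing the noise first is not a general remedy, since consistent denoising under Gaussian errors is impossible for many chaotic systems [8]. Tests of time reversibility [9] miss reversible chaos, and a recent exact test of this kind requires that dependence not cross block boundaries [10].

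We use a property stronger than reversibility, namely reflection positivity [11–13]. Its simplest consequence is well known: an observable of a continuous-time Markov process with detailed balance cannot have negative autocorrelation (see Ref. [14] for a recent use). We prove two further facts. Reflection positivity controls sampling errors in a single record, however long the memory of the noise. Also, a deterministic signal destroys reflection positivity, and none of the measurement noises named above can restore it. To our knowledge, the resulting criterion is the first to combine a finite-sample guarantee for long-memory, non-Gaussian noise with consistency at every measurement-noise level.

Several ingredients are borrowed. The Hilbert space and the iterated Schwarz inequality are standard in the theory of reflection positivity [11,12]. Significance tests without mixing were developed, for a known reversible chain, by Chikina, Frieze, and Pegden [15]. Charging a learner for its description length is the Occam bound [16]. Eliminating unknown noise through characteristic functions is related to Ref. [17], and our geometric argument is a relative of forbidden patterns [5].

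Section II defines the criterion and examines the limits of $R^2$. Section III states the main theorems. Section IV treats correlated Gaussian errors, record length, and irreversible noise. Section V concludes, Sec. VI contains the proofs, and the Appendix verifies the noise examples.

## II. Classification framework

### A. Mirror cross-prediction model

For a series $v$, a length $m\ge1$, and a gap $g\ge0$, define the future and mirrored past windows

$$
F_t=(v_{t+g+1},\dots,v_{t+g+m}),\qquad P_t=(v_{t-g},\dots,v_{t-g-m+1}).
$$

We omit the index when $t=0$. A *reader* is a measurable function $A:\mathbb R^m\to[-1,1]$. The task is to find a reader for which $-A(P_t)$ predicts $A(F_t)$.

Readers come from a countable dictionary with a prefix code of $\ell(A)$ bits, so that $\sum_A2^{-\ell(A)}\le1$. The dictionary must contain, for all $m$, the trigonometric polynomials

$$
A(z)=\sum_j\big[a_j\cos(u_j\cdot z)+a'_j\sin(u_j\cdot z)\big],\qquad \sum_j(|a_j|+|a'_j|)\le1, \tag{1}
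$$

with rational entries, coded by listing these entries in binary. Other readers may be added. One example is a reservoir run over the window, followed by a bounded readout stored with finite precision.

Linear memory is removed by filters, $(c*y)_t=\sum_ic_iy_{t-i}$. Fix integers $p\ge1$ and $g_*\ge0$. Let $\mathcal B$ be a compact set of real polynomials $b(z)$ of degree less than $p$, with $b(0)=1$ and no zeros in $|z|\le1$. We assume $1\in\mathcal B$. The *views* of a series $y$ are

* the series $b*y$, read with gap $g_*$, for $b\in\mathcal B$;
* the increments of $b*y$, read with gap $0$, for $b\in\mathcal B$.

The choices of $\mathcal B$ and $g_*$ specify which noise is to be excluded. The theorems hold for every choice.

Given $y_1,\dots,y_L$, a view $c$ with gap $g$, and a reader of length $m$, put $M=m+2g$ and $N=\lfloor(L-p)/2M\rfloor-1$. Readers with $N<1$ are omitted. Define

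$$
C(A,c)=-\frac1{2MN}\sum_tA(P_t)A(F_t),
$$

where the sum runs over the first $2MN$ times at which both windows are available. The *mirror score* is

$$
\mathcal M_L=\inf_c\,\sup_A\Big\{\tfrac N2\max\{C(A,c),0\}^2-\ell(A)\ln2\Big\}. \tag{2}
$$

**We declare chaos if $\mathcal M_L>2\ln L$, and noise otherwise.** The window length is learned along with the reader, so no embedding dimension is supplied.

### B. Results for representative examples

We first describe what the score of Ref. [1] can achieve. Here $R^2$ is the population score of a square-integrable predictor based on the observations up to time $t$.

**Proposition 1.**

(a) For a square-integrable observable of a stationary reversible continuous-time Markov process, every predictor has $R^2\le2/27$. This constant is sharp.

(b) Linear predictors give $R^2>0.76$ for Gaussian AR(1) noise with coefficient $-0.9$. They give $R^2>0.63$ for fractional Brownian motion with $H=0.95$.

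(c) Let $y=\sqrt{1-\alpha^2}\,x+\alpha\eta$, where $x$ is stationary and $\eta$ is independent white noise of the same variance, as in Ref. [1]. If $\alpha^2\ge2/3$, every predictor has $R^2\le1/2$.

Part (a) explains why cross-prediction suppresses relaxational noise. Parts (b) and (c) exhibit errors of both kinds that more data or a better predictor cannot remove. The mirror criterion handles both noises in (b), provided $1+0.9z\in\mathcal B$. It also detects deterministic signals in (c) for every $\alpha<1$.

## III. Main results and discussion

### A. Noise processes

A stationary process is *reflection positive (RP) at gap $g$* if, for all $m$ and all bounded measurable $A,B$ on $\mathbb R^m$,

$$
\mathbb E[A(P)B(F)]=\mathbb E[B(P)A(F)],\qquad \mathbb E[A(P)A(F)]\ge0. \tag{3}
$$

The property persists at larger gaps. We call $y$ *filtered RP noise* if one of its views is stationary and RP at the gap of that view. The Appendix shows that this class contains:

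1. independent and identically distributed (i.i.d.) noise of any law;
2. nonlinear, noisy observations of stationary reversible continuous-time Markov processes;
3. flicker noise, and fractional Gaussian noise and fractional Brownian motion with $1/2\le H<1$;
4. autoregressions with polynomial in $\mathcal B$ and arbitrary i.i.d. innovations;
5. Gaussian ARMA processes with autoregressive polynomial in $\mathcal B$ and moving-average order at most $2g_*$.

All six synthetic noise families of Ref. [1] are represented.

**Theorem 1.** For every filtered RP noise, every $L$, and every $s>0$,

$$
\Pr(\mathcal M_L>s)\le e^{-s}.
$$

No ergodicity, correlation time, or moment enters this bound. The supremum in Eq. (2) may be replaced by any training procedure run on the same record, since this can only lower the score.

### B. Deterministic signals

We call a bounded stationary process $x$ *deterministic* if there is a finite $k$ with the following property. At most $k$ sequences in the support of its law share any given past $(x_t)_{t\le0}$. We call $x$ *periodic* if $x_{t+J}=x_t$ almost surely for some $J\ge1$.

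Stationary orbits of a continuous interval map, such as the logistic or skew tent map, are deterministic with $k=1$. So is a continuous observation of a continuous map on a compact set, whenever some delay map is injective. For a generic $C^2$ diffeomorphism of a compact $D$-dimensional manifold and a generic observable, $2D+1$ delays suffice [18]. The test does not need to know $D$ or $k$.

A process is *finitely dependent* if its past and future are independent once they are separated by some fixed distance.

**Theorem 2.** Let $y=x+n+w$, with independent stationary summands, where

* $x$ is deterministic and nonperiodic;
* $n$ is bounded, with arbitrary amplitude and arbitrary temporal dependence;
* $w$ is finitely dependent, with arbitrary law.

If $x+n$ is ergodic, then almost surely

$$
\liminf_{L\to\infty}\mathcal M_L/L>0 .
$$

The two theorems and the Borel–Cantelli lemma give the central conclusion.

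**Corollary.** With probability one, the mirror criterion makes only finitely many errors as $L$ grows. This holds for every filtered RP noise and for every series in Theorem 2.

For example, $w$ may be Cauchy noise, $n$ may be slow telegraph noise much larger than the signal, and $x$ may be time reversible.

Two restrictions cannot simply be dropped. First, fair coin tosses are a continuous observation of a horseshoe, so the past must constrain the future. Second, for the doubling map, $x_{t+1}-2x_t$ is i.i.d., so filters with zeros inside the unit disk must be excluded.

## IV. Robustness analyses

### A. Effect of correlated Gaussian noise

Theorem 2 does not cover unbounded errors with infinite memory. For noninvertible maps, Gaussian errors of this kind are harmless as well.

**Proposition 2.** Let $x$ be bounded and stationary with $x_{t+1}=f(x_t)$, and suppose that $x_0$ is not almost surely a function of $x_1$. Let $G$ be an independent stationary Gaussian process with any spectrum. If $y=x+G$ is ergodic, the conclusion of Theorem 2 holds.

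### B. Effect of time series length

Under white noise, the required record length grows only polynomially with the noise amplitude. We state this for the unfiltered test, which uses only the view $b=1$ with gap $g_*$.

**Theorem 3.** Let $x$ be ergodic, deterministic, and nonperiodic. Then some real polynomial $Q$ satisfies $\mathbb E[Q(P)Q(F)]<0$ for the windows of $x$. Let $r$ be its degree.

Let $y=x+\sigma w$, where $w$ is independent i.i.d. noise of any law and $\sigma\ge1$. For $0<\delta<1$, the unfiltered test declares chaos with probability at least $1-\delta$ whenever

$$
L\ge\max\{L_0(\delta),\,K\sigma^{4r}\ln(2\sigma/\delta)\}.
$$

Neither $L_0$ nor $K$ depends on $\sigma$.

The skew tent map used in Ref. [1] has lag-one autocorrelation $-0.2$. With $g_*=0$ we may therefore take $r=1$, and a length of order $\sigma^4\ln\sigma$ suffices.

### C. Effect of irreversible noise

Nonlinear noise far from equilibrium need not be filtered RP noise. A second score separates a broad class of it from chaos.

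We call $y_t=\psi(S_t)$ *Doeblin noise* if $S$ is a stationary Markov chain, with invariant law $\pi$, whose $(2g_*+1)$-step transition law from every state is at least $\kappa\pi$ for some $\kappa>0$. Examples are sampled irreducible finite-state jump processes and smooth elliptic diffusions on compact connected manifolds, with arbitrary drift. Independent measurement errors can be included in the state.

Consider the single neurons $A(z)=(1+e^{a-u\cdot z})^{-1}$ of length $m\le\ln L$, where $a$ and the $u_j$ are integers of modulus at most $\ln L$. Use windows of $y$ at gap $g_*$, and let a bar denote a time average. Define

$$
\Gamma_L=\min_A\frac{\overline{A(P_t)A(F_t)}+L^{-1/4}}{\overline{A(P_t)}\;\,\overline{A(F_t)}}.
$$

**Theorem 4.** For Doeblin noise, almost surely $\Gamma_L\ge\kappa$ for all large $L$. For the series of Theorem 2 with sub-Gaussian $w$, almost surely $\Gamma_L\ln L\to0$.

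We may therefore declare chaos only when both $\mathcal M_L>2\ln L$ and $\Gamma_L<1/\ln L$. This combined rule is eventually correct on filtered RP noise, on Doeblin noise with unknown $\kappa$, and on the series of Theorem 2 with sub-Gaussian $w$.

## V. Conclusion

Comparing the future with the mirrored past gives a criterion whose error can be bounded from one record and whose consistency survives arbitrarily strong measurement noise. Proposition 1 shows that the threshold $R^2=1/2$ has neither property.

The scope of these results is limited in three ways. As in Ref. [1], the label "chaos" means determinism, so quasiperiodic signals also receive it. Stochastic processes outside the two noise classes may receive it too. Finally, we make no claim about the cost of optimizing Eq. (2) or about performance on short empirical records. The score $\Gamma_L$, in particular, may need very long records.

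## VI. Methods

### A. Proof of Theorem 1

**Lemma 1.** Let $v$ be RP at gap $g$, let $A$ be a reader of length $m$, and put $M=m+2g$ and $Z_t=A(P_t)A(F_t)$. For $N\ge1$ and $\varepsilon>0$,

$$
\Pr\Big(-\frac1{2MN}\sum_{t=1}^{2MN}Z_t\ge\varepsilon\Big)\le e^{-N\varepsilon^2/2}.
$$

*Proof.* Consider the bounded measurable functions of finitely many of $v_{g+1},v_{g+2},\dots$. Let $\theta$ substitute $v_{1-t}$ for $v_t$, and let $\tau$ substitute $v_{t+1}$ for $v_t$. By Eq. (3),

$$
\langle X,Y\rangle=\mathbb E[(\theta X)Y]
$$

is a symmetric positive semidefinite form. Its seminorm satisfies $\|Y\|\le\sup|Y|$.

Define $T_AY=A(F_0)\,\tau^MY$, and let $\check A$ be $A$ with its arguments reversed. Shifting time by $-M$ gives $\langle X,T_AY\rangle=\langle T_{\check A}X,Y\rangle$. Hence $S_A=T_{\check A}T_A$ is symmetric and nonnegative. Explicitly,

$$
S_AY=Z_M\,\tau^{2M}Y .
$$

Symmetry gives $\|S_AY\|^2\le\|Y\|\,\|S_A^2Y\|$. Iterating this inequality,

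$$
\|S_AY\|\le\|Y\|^{1-2^{-j}}\,\|S_A^{2^j}Y\|^{2^{-j}}\le\|Y\|^{1-2^{-j}}(\sup|Y|)^{2^{-j}}.
$$

Letting $j\to\infty$ shows that $0\le S_A\le1$ on the Hilbert space obtained by removing null vectors and completing. The same holds for $S_1$, the operator of the constant reader.

For $0\le\lambda\le1$, the self-adjoint operator $S_1-\lambda S_A$ thus lies between $-1$ and $1$. Consequently

$$
\mathbb E\prod_{j=0}^{N-1}(1-\lambda Z_{M+2Mj})=\langle1,(S_1-\lambda S_A)^N1\rangle\le1. \tag{4}
$$

For $|z|\le1$, convexity gives $e^{-\varepsilon z}\le(1-z\tanh\varepsilon)\cosh\varepsilon$. Taking $\lambda=\tanh\varepsilon$ in Eq. (4), we obtain

$$
\mathbb E\exp\Big(-\varepsilon\sum_{j=0}^{N-1}Z_{M+2Mj}\Big)\le(\cosh\varepsilon)^N\le e^{N\varepsilon^2/2}.
$$

By stationarity, this holds for each of the $2M$ residue classes of times. Jensen's inequality extends the bound to the average of the $2M$ sums. Markov's inequality completes the proof. ∎

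To prove Theorem 1, bound the infimum in Eq. (2) by its value at an RP view. By Lemma 1, the term belonging to $A$ exceeds $s$ with probability at most $e^{-s}2^{-\ell(A)}$. Summing over the dictionary gives the result. ∎

### B. Violations of reflection positivity

**Lemma 2.** If a stationary ergodic process is not RP at gap $g$, some reader of the form (1) has $\mathbb E[A(P)A(F)]<0$.

*Proof.* If the process is reversible, the symmetry in Eq. (3) holds. Positivity must then fail for some bounded $A$.

If it is not reversible, some bounded function of finitely many consecutive values has different means in the two time directions. Normalize these means to $+1$ forward and $-1$ backward. Let $A$ be the sign of the average of this function along the window. As $m\to\infty$, the ergodic theorem gives $A(F)\to1$ and $A(P)\to-1$, so positivity fails again.

Trigonometric polynomials with rational entries are dense in $L^2$ of the sum of the laws of $P$ and $F$, by uniqueness of Fourier transforms. Approximate $A$ by one of them and rescale. ∎

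**Lemma 3.** The increments $z_t-z_{t-1}$ of a nonconstant stationary ergodic process are not RP at gap $0$.

*Proof.* Take $A(f)=m^{-1}\sum_{j=1}^m\tanh(f_1+\dots+f_j)$. The partial sums of $F$ are $z_j-z_0$, and those of $P$ are $z_0-z_{-j}$.

Put $\Theta(a)=\mathbb E\tanh(z_0-a)$. The ergodic theorem, applied at rational $a$ and extended by the Lipschitz bound in $a$, gives $A(F)\to\Theta(z_0)$ and $A(P)\to-\Theta(z_0)$. Therefore $\mathbb E[A(P)A(F)]\to-\mathbb E\,\Theta(z_0)^2$. The limit is negative because $\Theta$ is strictly decreasing and $z_0$ is nonconstant. ∎

For a bounded stationary process $U$ and $u\in\mathbb R^m$, put

$$
h^+(u)=\operatorname{ess\,sup}u\cdot F,\qquad h^-(u)=\operatorname{ess\,sup}u\cdot P .
$$

These do not depend on the gap. Define the *defect*

$$
d_U(u,g)=h^+(u)+h^-(u)-\operatorname{ess\,sup}u\cdot(P+F).
$$

It is nonnegative, and it vanishes exactly when past and future can be extreme together. Essential suprema add over independent summands, so

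$$
d_{U+U'}=d_U+d_{U'}\qquad\text{for independent }U,U'. \tag{5}
$$

Bounded noise therefore cannot reduce the defect.

**Lemma 4.** If $V$ is deterministic and nonperiodic, there are arbitrarily large $g$ for which $d_V(u,g)>0$ for some $m$ and $u\in\mathbb R^m$.

*Proof.* Suppose that the defect vanishes for all $u$ and all $g\ge g_0$. Let $\mathcal K\subset\mathbb R^{\mathbb Z}$ be the support of the law of $V$, which is compact and shift invariant. The three suprema are maxima over $\mathcal K$ and are Lipschitz in the $\ell^1$ norm of $u$. The defect thus vanishes for all $u\in\ell^1$, with infinite windows.

For a dense set of $u\in\ell^1$, the maximizing future $f$ and the maximizing mirrored past $f'$ are both unique. To see this, perturb each $u_j$ by an independent uniform variable, with summable ranges. The functions $h^\pm$ are convex in $u_j$, hence almost surely differentiable in it. Differentiability in $u_j$ forces all maximizers to have the same $j$th entry.

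Fix such a $u$. For each $g\ge g_0$, zero defect gives a sequence in $\mathcal K$ with mirrored past $f'$ ending at time $0$ that reads $f$ from time $2g+1$ onward. At most $k$ sequences have this past. Two of the gaps $g_0,\dots,g_0+k$, say $g<g'$, must therefore give the same sequence. Then $f$ has period $2(g'-g)$, which divides $J=2\,k!$.

It follows that $h^+(u)$ equals the maximum over the $J$-periodic futures in $\mathcal K$. This holds for a dense set of $u$, and hence for all $u$. Let $e_j$ denote the unit vectors. Choosing $u=\pm(e_j-e_{j+J})$ gives $h^+(u)=0$, so $V$ is periodic. This is a contradiction. ∎

**Lemma 5.** Let $U$ be bounded and stationary, and let $\zeta$ be stationary, finitely dependent, and independent of $U$. If $U+\zeta$ is RP at some gap, then $d_U(u,g)=0$ for all $u$ and all sufficiently large $g$.

*Proof.* Take any $g$ so large that $U+\zeta$ is RP at gap $g$ and the two windows of $\zeta$ are independent. Let $\phi_+$ and $\phi_-$ be the characteristic functions of the windows $F^U$ and $P^U$ of $U$. Let $\chi_\pm$ be those of $\zeta$.

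By Eq. (3), the kernel

$$
\mathcal R(u,u')=\mathbb E\,e^{-iu\cdot P+iu'\cdot F}=\mathcal R_U(u,u')\,\overline{\chi_-(u)}\,\chi_+(u')
$$

is Hermitian and positive semidefinite. Here $\mathcal R_U$ is the same kernel for $U$ alone, and the bar denotes complex conjugation.

The windows $P$ and $F$ of $U+\zeta$ have the same law, so $\phi_-\chi_-=\phi_+\chi_+$. Near the origin we may thus define $\rho=\phi_+/\chi_-=\phi_-/\chi_+$. The kernel

$$
\overline{\rho(u)}\,\mathcal R(u,u')\,\rho(u')=\mathcal R_U(u,u')\,\overline{\phi_+(u)}\,\phi_-(u') \tag{6}
$$

is Hermitian and positive semidefinite there, and it no longer involves $\zeta$.

The right side of Eq. (6) is the Fourier kernel of the bounded pair

$$
\tilde P=P^U+F',\qquad \tilde F=F^U+P',
$$

where $F'$ and $P'$ are copies of $F^U$ and $P^U$, independent of each other and of $U$. Hence $\mathbb E[A(\tilde P)B(\tilde F)]$ is a symmetric positive semidefinite form on real trigonometric polynomials with small frequencies. Since $\sin(\varepsilon z_j)/\varepsilon\to z_j$ uniformly on bounded sets, the same is true on polynomials. By Weierstrass approximation, it is true on continuous functions. The Schwarz inequality with $B=1$ now gives

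$$
\mathbb E[A(\tilde P)A(\tilde F)]\ge[\mathbb E A(\tilde F)]^2 .
$$

Both $u\cdot\tilde P$ and $u\cdot\tilde F$ have essential supremum $a=h^+(u)+h^-(u)$. Choose $A(z)=\max\{u\cdot z-a+\varepsilon,0\}$. The right side is positive, so both variables exceed $a-\varepsilon$ together with positive probability. Since $\varepsilon>0$ is arbitrary, their sum has essential supremum $2a$. By construction, that supremum equals $2a-d_U(u,g)$. ∎

### C. Proofs of Theorem 2 and Proposition 2

In Theorem 2, $y$ is ergodic because $x+n$ is ergodic and $w$ is independent and mixing. We first show that no view is RP.

Let $b\in\mathcal B$ and $V=b*x$. The power series of $1/b$ has summable coefficients. Thus the pasts of $V$ and $x$ determine each other, and $V$ is deterministic and nonperiodic.

Write $b*y=U+\zeta$, with $U=V+b*n$ and $\zeta=b*w$. By Lemma 4 and Eq. (5), $U$ has a positive defect at arbitrarily large gaps. By Lemma 5, $b*y$ is not RP at any gap. Since $b*y$ is nonconstant and ergodic, Lemma 3 shows that its increments are not RP at gap $0$.

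By Lemma 2, each view $c$ has a reader $A_c$ of the form (1) with

$$
\mathbb E[A_c(P)A_c(F)]=-2\eta_c<0.
$$

This reader is Lipschitz. Changing the filter coefficients by at most $\varepsilon$ changes the product by at most $\min\{2,K_c\varepsilon\max|y_j|\}$, where the maximum runs over the finitely many samples involved. The mean of this bound tends to zero with $\varepsilon$, by dominated convergence.

The ergodic theorem therefore gives a neighborhood of $c$, among the views of the same type, on which almost surely

$$
\liminf_{L\to\infty}\ \inf_{c'}C(A_c,c')\ge\eta_c .
$$

Finitely many such neighborhoods cover the two compact families of views. For each of the corresponding readers, $N$ grows linearly in $L$ and the code length is fixed. This proves Theorem 2. ∎

For Proposition 2, only the proof that $b*y$ is not RP changes. If it were RP, the first part of the proof of Lemma 2 would show that it is reversible. The Gaussian process $b*G$ is reversible and has nonvanishing characteristic functions, so $V=b*x$ would be reversible too.

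The past of $V$ determines the whole of $V$. By reversibility, so would $(V_t)_{t\ge1}$, which would then determine $x_{-p}$. But $(V_t)_{t\ge1}$ is a function of $x_{1-p}$. This contradicts the hypothesis. ∎

### D. Proof of Theorem 3

By Lemmas 4 and 5 with $\zeta=0$, the signal $x$ is not RP at gap $g_*$. Lemma 2 and polynomial approximation give $Q$ with

$$
\mathbb E[Q(P^x)Q(F^x)]=-3\eta<0.
$$

All constants below are independent of $\sigma$.

Let $\chi$ be the characteristic function of $w_0$. Choose a small rational $\varepsilon_0>0$ such that $|\chi|\ge1/2$ on $[-r\varepsilon_0,r\varepsilon_0]$, and set $\varepsilon=\varepsilon_0/\lceil\sigma\rceil$. Replace each $z_j$ in $Q$ by $\sin(\varepsilon z_j)/\varepsilon$, and call the result $Q_\varepsilon$. For small $\varepsilon_0$, this changes $Q(P^x)Q(F^x)$ by at most $\eta/2$.

The function $Q_\varepsilon$ is a sum of terms $e^{i\varepsilon\nu\cdot z}$, with $\nu\in\mathbb Z^m$, $|\nu|_1\le r$, and coefficients $O(\sigma^r)$. Divide each coefficient by $\prod_j\chi(\sigma\varepsilon\nu_j)$, which has modulus at least $2^{-r}$. We obtain a real trigonometric polynomial whose average over the noise, on any window of $y$, is $Q_\varepsilon$ on the corresponding window of $x$.

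Divide it by $K_1\sigma^r$, with $K_1$ large, and round the coefficients to a sufficiently small multiple of $\sigma^{-2r}$ in accuracy. This gives a reader $A$ of the form (1) with $\ell(A)=O(\ln2\sigma)$. The noise in the two windows is independent, so

$$
\mathbb E[A(P_t)A(F_t)\mid x]\le\frac{Q(P^x_t)Q(F^x_t)+\eta}{(K_1\sigma^r)^2}.
$$

For $L\ge L_0(\delta)$, the time average of $Q(P_t^x)Q(F_t^x)$ is at most $-2\eta$ with probability at least $1-\delta/2$. On that event, the conditional mean of $C$ is at least $\eta(K_1\sigma^r)^{-2}$.

Given $x$, the summands in each residue class modulo $2M$ are independent. By Hoeffding's inequality [19], $C$ exceeds half of this lower bound except with probability $2Me^{-c_1L\sigma^{-4r}}$. When it does,

$$
\mathcal M_L\ge c_2L\sigma^{-4r}-O(\ln2\sigma).
$$

For sufficiently large $K$, the stated length makes the exceptional probability at most $\delta/2$ and the score larger than $2\ln L$. ∎

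### E. Proof of Theorem 4

*Doeblin noise.* Let $a_-=\mathbb EA(P)$ and $a_+=\mathbb EA(F)$. The minorization gives $\mathbb E[A(P)A(F)]\ge\kappa a_-a_+$. It also implies that the chain approaches $\pi$ geometrically fast in total variation, uniformly in the initial state.

Put $\eta=L^{-1/4}/3$, and split the times into residue classes modulo $D=\lceil(\ln L)^3\rceil$. For large $L$, the conditional mean of a summand, given the earlier summands in its class, is within $\eta/2$ of its mean. By the Azuma–Hoeffding inequality [19], each of the three averages in $\Gamma_L$ is within $\eta$ of its mean, except with probability $2De^{-c_1\sqrt L/D}$.

There are $\exp[O(\ln L\,\ln\ln L)]$ neurons. By Borel–Cantelli, these estimates eventually hold for all of them. Then

$$
\Gamma_L\ge\min_A\frac{\kappa a_-a_++2\eta}{a_-a_++2\eta}\ge\kappa .
$$

*Deterministic signals.* Put $U=x+n$. Lemma 4 and Eq. (5) give $d=d_U(u,g)>0$ at a gap $g\ge g_*$ beyond the dependence range of $w$. By continuity and homogeneity, we may take $u$ to have integer entries. Padding $u$ with leading zeros turns it into a weight vector at gap $g_*$.

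Set $s=\lfloor(\ln L)^{1/3}\rfloor$ and $a=\lfloor(\ln L)^{3/4}\rfloor$. The neuron $A(z)=(1+e^{a-su\cdot z})^{-1}$ is admissible for large $L$ and satisfies

$$
e^{su\cdot z-a}-e^{2(su\cdot z-a)}\le A(z)\le e^{su\cdot z-a}.
$$

Let $\mu_+=\mathbb Ee^{su\cdot F^w}$ and $\mu_-=\mathbb Ee^{su\cdot P^w}$. Jensen's inequality and the sub-Gaussian tails give $e^{-O(s)}\le\mu_\pm\le e^{O(s^2)}$. The same upper bound holds with $2s$ in place of $s$. Since $a/s^2\to\infty$, for large $L$,

$$
\mathbb E[A(P_t)A(F_t)\mid U]\le\mu_-\mu_+\,e^{-2a+s(h^-+h^+-d)},
$$

$$
\mathbb E[A(F_t)\mid U]\ge\tfrac12\mu_+\,e^{-a+su\cdot F^U_t}.
$$

The second bound has an analogue for $P_t$.

By ergodicity, a positive limiting fraction of times has $u\cdot F_t^U>h^+-d/4$, and likewise for the past. The time averages of the conditional means of $A(F_t)$ and $A(P_t)$ are therefore eventually at least

$$
c_1\mu_\pm e^{-a+s(h^\pm-d/4)}=L^{-o(1)}.
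$$

Given $U$, the summands are finitely dependent, with a range independent of $L$. Hoeffding's inequality on residue classes and Borel–Cantelli show that all three averages are eventually within $L^{-1/3}$ of their conditional means. The factors $\mu_\pm$ and $e^{-a}$ cancel in the ratio, leaving

$$
\Gamma_L\le O(e^{-sd/2})+L^{-1/4+o(1)}=o(1/\ln L).\qquad∎
$$

### F. Proof of Proposition 1

(a) The transition operator $\Pi$ is self-adjoint with spectrum in $[0,1]$. Let $\nu$ be the spectral measure of the observable $\psi$. Given the states up to time $t$, the target has conditional mean $(\Pi^2-\Pi)\psi$. Thus

$$
R^2\le\frac{\int\lambda^2(1-\lambda)^2\,d\nu}{2\int(1-\lambda)\,d\nu}\le\max_{0\le\lambda\le1}\frac{\lambda^2(1-\lambda)}2=\frac2{27}.
$$

An Ornstein–Uhlenbeck process with lag-one correlation $2/3$ attains equality.

(b) For AR(1) noise with coefficient $\lambda$, the predictor $y_t$ gives $R^2=\lambda^2(1-\lambda)/2$. This equals $0.7695$ at $\lambda=-0.9$. For fractional Brownian motion, the predictor $y_t-y_{t-1}$ has correlation $(3^{2H}-2^{2H+1}+1)/2$ with the target. This exceeds $0.799$ at $H=0.95$.

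(c) Let $\rho_1$ be the lag-one autocorrelation of $x$. The noise in the target is independent of the signal and of the predictor. The Schwarz inequality and $1-\rho_1\le2$ give

$$
R^2\le\frac{(1-\alpha^2)(1-\rho_1)}{(1-\alpha^2)(1-\rho_1)+\alpha^2}\le\frac{2(1-\alpha^2)}{2-\alpha^2}.
$$

The last expression is at most $1/2$ when $\alpha^2\ge2/3$. ∎

## Appendix: Noise processes

**Independent and autoregressive noise.** For i.i.d. noise, $P$ and $F$ are i.i.d., so Eq. (3) holds. An autoregression becomes i.i.d. under its own filter.

**Hidden equilibrium noise.** Let $y_t=\psi(S_t,w_t)$, where $S$ is a stationary reversible continuous-time Markov process and $w$ is independent i.i.d. noise. Given $S_{1/2}$, the windows $P$ and $F$ are i.i.d. This proves Eq. (3).

**Gaussian noise.** Consider a centered stationary Gaussian process with covariance $\gamma$. Let $\Sigma$ be the covariance matrix of a window, and put $\mathsf H_{ij}=\gamma(i+j-1+2g)$. Then

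$$
\mathbb E\,e^{-iu\cdot P+iu'\cdot F}=e^{-u\cdot\Sigma u/2}\,e^{u\cdot\mathsf Hu'}\,e^{-u'\cdot\Sigma u'/2}.
$$

If $\mathsf H$ is positive semidefinite, so is this kernel, by the Schur product theorem. Density of trigonometric polynomials then gives Eq. (3).

For a moving average of order at most $2g$, we have $\mathsf H=0$, which covers the ARMA examples. The matrix $\mathsf H$ is also positive semidefinite whenever $\gamma(j)$, for $j\ge1$, is a positive mixture of decaying exponentials. This covers the remaining cases.

* *Flicker noise.* We use the standard superposition of relaxation processes, $\gamma(j)=\int_{r_1}^{r_2}e^{-rj}\,dr/r$, with arbitrary cutoffs $0<r_1<r_2$. Reference [1] simulates $1/f$ noise by finite Fourier synthesis instead.
* *Fractional Gaussian noise.* For $1/2<H<1$ and $j\ge1$,
$$
\gamma(j)=H(2H-1)\int_0^1\!\!\int_0^1(j-1+s+s')^{2H-2}\,ds\,ds' .
$$
The function $t^{2H-2}$ is a positive mixture of the exponentials $e^{-rt}$. The case $H=1/2$ is i.i.d.
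* *Fractional Brownian motion.* Its increment view with $b=1$ is fractional Gaussian noise.
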